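\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\beps}{\bar\varepsilon}
\newcommand{\Stack}{\mathsf{Stack}_A}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\Reg}{Reg}

\title{How Long Does It Take to Learn from a Learner?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An optimizer with $M$ actions repeatedly plays against a no-regret learner with $N$ actions and unknown payoffs. Brown, Schneider and Vodrahalli showed that the optimizer can find an $\eps$-approximate Stackelberg strategy in $\poly(1/\eps)^Q$ rounds, where $Q=\poly(M,N,1/\eps)$, provided that the best-response regions are not too small. We show that the optimal dependence on the accuracy is $(1/\eps)^{\Theta(N)}$. Our algorithm works against every anytime no-regret learner, in every game satisfying their nondegeneracy condition, and its exponent does not depend on $M$. The matching lower bound holds with $M=3$, with large regions, and against a learner with $O(\sqrt t)$ \emph{swap} regret. Thus no-swap-regret opponents are not easier to learn from in the worst case. If all nonempty regions have volume at least $v$, the optimal exponent is $\Theta(1/v)$. Our bound has a further factor, independent of $\eps$, which is exponential in $1/v$. We show that a factor $\exp(v^{-\Omega(1)})$ is unavoidable, so that without a volume assumption the number of rounds can be doubly exponential in the size of the game.
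\end{abstract}

\section{Introduction}

How long must one play against a learning agent before knowing how to lead it? A player who knows the game can nearly secure the Stackelberg value against a no-regret opponent by repeating one mixed strategy, and against a no-swap-regret opponent can do essentially no better \cite{DSS}. When the opponent's payoffs are unknown, that strategy must be found by experiment. The difficulty is that a regret guarantee constrains only the history as a whole. A learner who has outperformed every fixed action holds a \emph{surplus} of negative regret, which it may spend on misleading responses. The optimizer's own experiments create this surplus.

Brown, Schneider and Vodrahalli \cite[Theorem 6]{BSV} overcome the surplus by making each experiment much longer than all earlier ones together. They thereby simulate an algorithm that makes $Q=\poly(M,N,1/\eps)$ best-response queries, using $\poly(1/\eps)^Q$ rounds. To our knowledge this is the best bound known for general no-regret learners. It is superpolynomial in $1/\eps$ even for fixed $M$ and $N$, since $Q$ must grow at least like $\log(1/\eps)$. They also give games with $N=\Theta(M^2)$ that take $\exp(\Omega(M))$ rounds against a mean-based learner, but only polynomially many against any no-swap-regret learner \cite[Theorem 7]{BSV}. This leaves open both the right exponent and whether no-swap-regret learners are always easy.

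\subsection{Our results}

\paragraph{Must every query multiply the length of play?}
It need not. Let $n\le N$ be the number of learner actions that are ever best responses, and let $v$ be the volume of the region on which the Stackelberg action is a best response. In Section \ref{sec:upper} we show that
\[
\exp\big(\widetilde O(n+1/v)\big)\cdot(1/\eps)^{O(n)}
\]
rounds suffice. Here $\widetilde O$ hides logarithmic factors in $M$, $N$, $1/v$ and a nondegeneracy parameter, and does not involve $\eps$. The bound is polynomial in $1/\eps$, and $M$ enters the exponential only through logarithms. Under the volume assumption of \cite{BSV} we have $n\le 1/v$, and the exponent of $1/\eps$ becomes $O(1/v)$.

\paragraph{Does it help if the learner has no swap regret?}
Not in the worst case. In Section \ref{sec:lower} we construct games in which every region has volume at least $1/(2N)$, and a no-swap-regret learner against whom $(\Omega(1/(\eps N^3)))^{\lfloor N/12\rfloor}$ rounds are needed. The optimal exponent of $1/\eps$ is therefore $\Theta(N)$ for both external and swap regret.

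\paragraph{What do small regions cost?}
We also construct games with $N=O(\log(1/v))$ in which a no-swap-regret learner forces $\exp(v^{-\Omega(1)})$ rounds, even for $\eps=1/2$. This is doubly exponential in $M$ and $N$.

\paragraph{What remains open?}
We determine the exponent of $1/\eps$ up to a constant factor, but the factor independent of $\eps$ less precisely. We do not determine the exact power of $1/v$ when $N\ll1/v$. When all other parameters are constant, our bound is quasi-polynomial in $M$ rather than polynomial. We do not treat actions that are weakly but not strictly dominated. Finally, we count only rounds: our optimizer solves bilinear programs, and we make no claim about its computation time.

\subsection{Related work}

Learning a commitment from best-response queries is studied in \cite{LCM,PSTZ,BBCMG}. From this work we take random sampling of interior points and line search for facets. Our second lower bound follows \cite{PSTZ} in hiding a small region in one of exponentially many places. Queries can be simulated efficiently against learners with guarantees on every time interval \cite{BSV,HPY}. Against mean-based learners, Ananthakrishnan, Dagan and Yang \cite{ADY} find \emph{local} Stackelberg equilibria in time polynomial in the size of the game and exponential in the inverse accuracy. Zhang, Ma and Mazumdar \cite{ZMM} show that the Stackelberg value is unattainable if nothing is known about the learner beyond sublinear regret. Their learner imitates play in a different game. Ours do too, and they protect their regret by switching to a standard algorithm, as in \cite[Theorem 1]{BSV}.

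The technique closest to ours is due to Zhang, Lin, Chen and Sandholm \cite{ZLCS}, whose principal runs gradient descent on \emph{payments} to learn the utilities of a no-regret agent. We use their idea locally and without payments: near a facet, moving the optimizer's mixed strategy across the facet plays the role of a payment. We also use a determinant argument familiar from bounds on the eluder dimension \cite{RVR}, and regret matching \cite{HM} with the clipping of \cite{Tam}.

\subsection{Notation and preliminaries}

The optimizer has action set $\A$ of size $M\ge2$ and the learner has action set $\B$ of size $N\ge2$. Payoffs $u_A,u_B$ lie in $[0,1]$. We write $u_b\in[0,1]^M$ for the column $u_B(\cdot,b)$, put $u_\beta=\sum_b\beta(b)u_b$, and treat vectors as linear functions on $\R^M$. The \emph{margin} of $b$ at $\alpha\in\Delta(\A)$ is
\[
m_b(\alpha)=u_b(\alpha)-\max_{j\ne b}u_j(\alpha).
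\]
It is concave and $1$-Lipschitz in the $\ell_1$ norm. The \emph{region} of $b$ is $R_b=\{m_b\ge0\}$, and its \emph{volume} is its probability under the uniform distribution on $\Delta(\A)$. The Stackelberg value is $\Stack=\max_b\max_{\alpha\in R_b}u_A(\alpha,b)$, and a maximizing $b$ is a \emph{Stackelberg action}. A strategy $\alpha$ is \emph{$\eps$-Stackelberg} if $u_A(\alpha,b)\ge\Stack-\eps$ for some best response $b$ to $\alpha$.

In round $t$ the players simultaneously choose $\alpha_t\in\Delta(\A)$ and $\beta_t\in\Delta(\B)$, and then observe each other's choices. The optimizer knows $u_A$ but not $u_B$. For $C\ge1$ and $0\le c<1$, a learner is \emph{$(C,c)$-no-regret} if it guarantees
\[
\Reg(t)=\max_b\sum_{s\le t}(u_b-u_{\beta_s})(\alpha_s)\le Ct^c\qquad\text{for all }t.
\]
Let $x_b(t)=\sum_{s\le t}\beta_s(b)\alpha_s$. The \emph{pair regret} from $b$ to $j$ is $(u_j-u_b)(x_b(t))$. The \emph{swap regret} is $\sum_b\max_j(u_j-u_b)(x_b(t))$, which is at least $\Reg(t)$.

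\section{Learning Stackelberg strategies against no-regret learners}\label{sec:upper}

We use a quantitative form of the learner's half of \cite[Assumption 1]{BSV}, stated in terms of an inducibility gap (cf.\ \cite{GHWX}).

\begin{assumption}[Gap $\gamma$]\label{as:gap}
Each $b\in\B$ is either \emph{live}, meaning $\max_\alpha m_b(\alpha)\ge\gamma$, or \emph{dominated}, meaning $\max_\alpha m_b(\alpha)\le-\gamma$.
\end{assumption}

By compactness, every game satisfying the assumption of \cite{BSV} has some gap $\gamma\in(0,1]$. Any bound on the number of rounds must depend on such a parameter: scaling $u_B$ down leaves the regions unchanged, but lets the learner ignore its payoffs for longer.

\begin{theorem}\label{thm:upper}
Let a game have gap $\gamma$ and $n$ live actions, and let some Stackelberg action have a region of volume at least $v>0$. For $\eps,\delta\in(0,1/2]$ put $H=\lceil v^{-1}\ln(3/\delta)\rceil$ and $\Lambda=\ln(MNH/(\gamma\delta))$. There is a strategy for the optimizer, depending only on $u_A,\gamma,v,C,c,\eps,\delta$, and a number
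\[
T_0\le C^{O(1)}\cdot\exp\big(O(H\Lambda+n\Lambda^2)\big)\cdot(1/\eps)^{O(n)}
\]
such that, against any $(C,c)$-no-regret learner, the following hold with probability at least $1-\delta$:
\begin{itemize}
\item within $T_0$ rounds the optimizer outputs an $\eps$-Stackelberg strategy with a unique best response;
\item for every $T\ge T_0$, its average reward over the first $T$ rounds is at least $\Stack-\eps$.
\end{itemize}
The implied constants depend only on $c$.
\end{theorem}

No separate volume assumption is needed to apply the theorem. If $m_b(p)\ge\gamma$, then $R_b$ contains $(1-\gamma/2)p+(\gamma/2)\Delta(\A)$, so one may always take $v=(\gamma/2)^{M-1}$. In the setting of \cite[Theorem 6]{BSV}, where every nonempty region is large, we obtain the following.

\begin{corollary}\label{cor:volume}
If every live action has a region of volume at least $v$, then
\[
T_0\le C^{O(1)}\cdot\exp(O(\Lambda^2/v))\cdot(1/\eps)^{O(1/v)}.
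\]
\end{corollary}
\begin{proof}
Regions of distinct live actions overlap in a null set, so $n\le1/v$. Also $H=O(\Lambda/v)$.
\end{proof}

The proof of Theorem \ref{thm:upper}, in Appendix \ref{app:upper}, has three parts. First, a line search reaches a facet between two regions while multiplying the elapsed time by only a polynomial in $1/\eps$. This is possible because nearby queries give the learner little surplus. Second, at the facet we run gradient descent against the learner, so that it gains almost no surplus at all. All $M$ coordinates of the normal vector can then be measured for a single multiplicative charge. Third, although there may be $\Theta(n^2)$ facets, an optimistic optimizer needs to measure only $O(n)$ of them. The normals along a spanning forest determine the relevant payoff differences up to fewer than $n$ scale factors, and each further measurement constrains those factors.

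The proof uses the regret bound only along the realized play. It therefore also covers the model in which pure actions $a_t\sim\alpha_t$ and $b_t$ are played and the learner's guarantee holds with high probability. Take $\beta_t=b_t$. By Azuma's inequality, with probability $1-\delta$, replacing each $a_t$ by $\alpha_t$ changes regrets and total rewards by $O(\sqrt{t\ln(Nt/\delta)})$ for all $t$. In the regret bound this is absorbed by increasing $C$ and replacing $c$ by $\max\{c,2/3\}$.

\section{Lower bounds against no-swap-regret learners}\label{sec:lower}

Each lower bound uses a family of games with a common $u_A$, and one learning algorithm whose swap-regret guarantee holds in every game and against every opponent. The optimizer may know the family and the algorithm, and may randomize.

\begin{theorem}\label{thm:lower}
Let $M\ge3$, $N\ge12$ and $0<\eps\le1/(96N^3)$. There is a family of $M\times N$ games, with all actions live, gap $1/(8N^2)$ and all regions of volume at least $1/(2N)$, and a learner with swap regret $O(N^{5/2}\sqrt t)$ at all times $t$, with the following property. Suppose the game is drawn uniformly from the family and
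\[
T\le\Big(\frac1{48\,\eps N^3}\Big)^{\lfloor N/12\rfloor}.
\]
Then any optimizer outputs an $\eps$-Stackelberg strategy after $T$ rounds with probability at most $1/2$. If also $T\ge N^3/\eps^2$, its average reward is at least $\Stack-\eps$ with probability at most $1/2$.
\end{theorem}

For games and learners with these parameters, Theorem \ref{thm:upper} with $\delta=1/3$ gives $\exp(O(N\ln^2(MN)))\cdot(1/\eps)^{O(N)}$ rounds. The optimal number of rounds is thus $(1/\eps)^{\Theta(N)}$ as soon as $\ln(1/\eps)\ge2\ln^2(MN)$. Taking $N=\lfloor1/(2v)\rfloor$ shows that the exponent $O(1/v)$ in Corollary \ref{cor:volume} is also optimal.

In our construction one region is a polygon, and one of its vertices has been moved inward by $\Theta(\eps)$. The learner plays as if no vertex had moved until its true swap regret becomes too large. To expose a vertex, the optimizer must concentrate near it almost all of the rounds in which the polygon's action was played. Each new vertex therefore multiplies the elapsed time by about $1/(\eps N^3)$. A similar argument shows that the exponential dependence on the volume cannot be removed.

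\begin{theorem}\label{thm:volume}
For all large even $M$, let $N=M/2+1$ and $v=120^{-M}$. There is a family of $M\times N$ games, with all actions live, gap $1/(10M)$, all regions of volume at least $v$ and $\Stack=1$, and a learner with swap regret $O(N^{3/2}\sqrt t)$ at all times $t$, with the following property. If the game is drawn uniformly from the family and $T\le\exp(v^{-1/100})$, then with probability at least $1/2$ any given optimizer earns reward $0$ in each of the $T$ rounds and fails to output a $\frac12$-Stackelberg strategy.
\end{theorem}

The proofs are in Appendices \ref{app:lower} and \ref{app:volume}.

\begin{thebibliography}{99}

\bibitem{ADY} Nivasini Ananthakrishnan, Yuval Dagan, and Kunhe Yang. Learning local Stackelberg equilibria from repeated interactions with a learning agent. arXiv:2510.22471, 2025.

\bibitem{BBCMG} Francesco Bacchiocchi, Matteo Bollini, Matteo Castiglioni, Alberto Marchesi, and Nicola Gatti. The sample complexity of Stackelberg games. arXiv:2405.06977, 2024.

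\bibitem{BSV} William Brown, Jon Schneider, and Kiran Vodrahalli. Is learning in games good for the learners? In \emph{NeurIPS}, 2023. arXiv:2305.19496.

\bibitem{DSS} Yuan Deng, Jon Schneider, and Balasubramanian Sivan. Strategizing against no-regret learners. In \emph{NeurIPS}, 2019.

\bibitem{GHWX} Jiarui Gan, Minbiao Han, Jibang Wu, and Haifeng Xu. Robust Stackelberg equilibria. arXiv:2304.14990, 2023.

\bibitem{HPY} Nika Haghtalab, Chara Podimata, and Kunhe Yang. Calibrated Stackelberg games: Learning optimal commitments against calibrated agents. arXiv:2306.02704, 2023.

\bibitem{HM} Sergiu Hart and Andreu Mas-Colell. A simple adaptive procedure leading to correlated equilibrium. \emph{Econometrica}, 68(5):1127--1150, 2000.

\bibitem{LCM} Joshua Letchford, Vincent Conitzer, and Kamesh Munagala. Learning and approximating the optimal strategy to commit to. In \emph{SAGT}, 2009.

\bibitem{PSTZ} Binghui Peng, Weiran Shen, Pingzhong Tang, and Song Zuo. Learning optimal strategies to commit to. In \emph{AAAI}, 2019.

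\bibitem{RVR} Daniel Russo and Benjamin Van Roy. Eluder dimension and the sample complexity of optimistic exploration. In \emph{NeurIPS}, 2013.

\bibitem{Tam} Oskari Tammelin. Solving large imperfect information games using CFR+. arXiv:1407.5042, 2014.

\bibitem{ZLCS} Brian Hu Zhang, Tao Lin, Yiling Chen, and Tuomas Sandholm. Learning a game by paying the agents. In \emph{ICLR}, 2026. arXiv:2503.01976.

\bibitem{ZMM} Yizhou Zhang, Yi-An Ma, and Eric Mazumdar. Learning to steer learners in games. In \emph{ICML}, 2025. arXiv:2502.20770.

\end{thebibliography}

\appendix

\section{Proof of Theorem \ref{thm:upper}}\label{app:upper}

\subsection{Parameters and queries}

Set
\[
\beps=\frac\eps4,\qquad
\tau=\frac{\gamma\delta}{24HMN^2},\qquad
\nu=\frac{\tau\gamma\delta}{384MN^3},\qquad
\lambda=\frac\nu{10},\qquad
\theta=\tau\beps,\qquad
\eta=\frac{\theta^2}{100N^4}.
\]
Both $\ln(1/\tau)$ and $\ln(1/\lambda)$ are $\Theta(\Lambda)$.

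Play is divided into \emph{operations}: queries, searches and measurements. We check below that, whatever the learner does, an operation that begins after round $t_0$ ends by round $\Gamma t_0$, for a fixed number
\[
\Gamma=\exp(O(\Lambda^2))\cdot(1/\eps)^{O(1)}.
\]
The optimizer first plays arbitrarily for $\lceil(C\Gamma)^{1/(1-c)}\rceil$ rounds. Then $Ct^c\le C\Gamma t_0^c\le t_0$ throughout every operation. The first $t_0$ rounds contribute at least $-t_0$ to the regret against any action. Hence, for every $j\in\B$ and every round $t$ of the operation,
\begin{equation}\label{eq:surplus}
\sum_{t_0<s\le t}(u_j-u_{\beta_s})(\alpha_s)\le2t_0 .
\end{equation}

Call $j$ \emph{$\pi$-optimal} at $\alpha$ if $u_j(\alpha)\ge\max_ku_k(\alpha)-\pi$. A \emph{query} at $\alpha$ with precision $\pi$ plays $\alpha$ for $\lceil2Nt_0/\pi\rceil$ rounds and returns the action on which the learner put the most total weight. That weight is at least $2t_0/\pi$. Applying \eqref{eq:surplus} to a best response shows that the answer is $\pi$-optimal. This is the simulation idea of \cite{BSV}.

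\subsection{Random points}

\begin{lemma}\label{lem:anti}
If $\xi$ is uniform on $\Delta(\A)$ and $\psi\in\R^M$ is nonzero, then $\Pr[|\psi(\xi)|\le s]\le4Ms/\|\psi\|_\infty$.
\end{lemma}
\begin{proof}
We may assume $\psi_1=\|\psi\|_\infty\ge2s$. Write $\xi=\xi_1e_1+(1-\xi_1)\xi'$, where $\xi'$ lies in the opposite face and is independent of $\xi_1$, and $\xi_1$ has density at most $M$. Condition on $\xi'$. If $\psi(\xi')>s$, the event is impossible. Otherwise $\psi(\xi)$ increases in $\xi_1$ with slope at least $\psi_1/2$, so the event confines $\xi_1$ to an interval of length $4s/\psi_1$.
\end{proof}

The next lemma says that a randomly perturbed segment leaves a region at a point where only two actions are competitive.

\begin{lemma}\label{lem:generic}
Fix a live action $b$ and $p,q\in\Delta(\A)$. Draw $\xi$ uniformly, and put
\[
p'=(1-\tau/2)p+(\tau/2)\xi,\qquad z(x)=(1-x)q+xp'.
\]
With probability at least $1-\delta/(12N)$ the following holds. Whenever $x\in(0,1]$ and both $b$ and some $j\ne b$ are best responses to $z(x)$, every $k\notin\{b,j\}$ satisfies $(u_k-u_b)(z(x))\le-\nu x$.
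\end{lemma}
\begin{proof}
For each pair of distinct live actions $j,k$ other than $b$, choose $c_j,c_k$ with $|c_j|+|c_k|=1$ such that
\[
\phi=c_j(u_j-u_b)+c_k(u_k-u_b)
\]
vanishes at $q$. The coefficients of $u_b,u_j,u_k$ in $\phi$ sum to zero, and the largest has absolute value at least $1/2$. So $\pm\phi$ is at least $1/2$ times the difference between one of these columns and a convex combination of the other two. Evaluating at a point where that action has margin $\gamma$ gives $\|\phi\|_\infty\ge\gamma/2$.

We have $\phi(p')=\psi(\xi)$, where $\psi_i=(1-\tau/2)\phi(p)+(\tau/2)\phi_i$. Since $\psi(p)=\phi(p)$, we get $(\tau/2)|\phi_i|\le2\|\psi\|_\infty$ for all $i$, and so $\|\psi\|_\infty\ge\tau\gamma/8$. By Lemma \ref{lem:anti}, all pairs satisfy $|\phi(p')|>\nu$ except with probability $32MN^2\nu/(\tau\gamma)=\delta/(12N)$.

Assume this, and let $b$ and $j$ be best responses to $z=z(x)$. Then $j$ is live. If $k$ is dominated, then $(u_k-u_b)(z)\le-\gamma\le-\nu x$. If $k$ is live, then $c_k(u_k-u_b)(z)=\phi(z)=x\phi(p')$, so $|(u_k-u_b)(z)|\ge\nu x$. This difference is nonpositive because $b$ is a best response.
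\end{proof}

\subsection{Searching along a segment}

Suppose $m_b(p')\ge\tau$, and let $z(x)=(1-x)q+xp'$. Put $m(x)=m_b(z(x))$ and $x^*=\min\{x\in[0,1]:m(x)\ge0\}$. By concavity,
\begin{equation}\label{eq:concave}
m(x)\ge\tau(x-x^*)\ \text{ for }x\ge x^*,\qquad m(x)\le-\tau(x^*-x)\ \text{ for }x<x^*.
\end{equation}

A \emph{search} maintains an interval $[x_-,x_+]$, initially $[0,1]$. It stops and \emph{accepts} if $x_-=0$ and $x_+\le\beps$. It stops and \emph{returns the interval} if $x_->0$ and $x_+-x_-\le\lambda x_-$. Otherwise it performs its next step, say the $i$th, as follows. Let $\ell_i=x_+-x_-$ and $K=32N/(\tau\lambda)$.
\begin{enumerate}
\item If $x_-=0$, put $x=\lambda\ell_i/2$ and $d=\lambda\ell_i/4$. Otherwise let $x$ be the midpoint and put $d=\ell_i/4$.
\item Play $z(x)$ for $L_i=\lceil K^it_0/\ell_i\rceil$ rounds, where $t_0$ is the time at which the search began.
\item If the action with the most weight in these rounds is $b$, set $x_+=x+d$. Otherwise set $x_-=x-d$.
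\end{enumerate}

\begin{lemma}\label{lem:search}
A search lasts at most $t_0\exp(O(\Lambda^2))(1/\eps)^{O(1)}$ rounds, and a returned interval has $x_-\ge\lambda\beps/4$. Moreover, $x^*\in[x_-,x_+]$ throughout.
\end{lemma}
\begin{proof}
A step that leaves $x_-=0$ shrinks the interval by a factor of at least $1/\lambda$, so there are $O(1+\ln(1/\eps)/\Lambda)$ such steps. When $x_-$ first becomes positive it equals $\lambda x_+/4\ge\lambda\beps/4$, and it never decreases. Each later step multiplies the length by $3/4$, so there are $O(\Lambda)$ of them. Every $\ell_i$ is at least $\lambda^2\beps/4$, and $\ln K=O(\Lambda)$. Summing the $L_i$ gives the time bound. None of this depends on the learner's behavior.

Let $z_i$ be the strategy played in step $i$, and let $j$ be a best response to it. The intervals are nested, so $\|z_h-z_i\|_1\le2\ell_h$ for $h<i$. Each round of step $h$ therefore contributes at least $-2\ell_h$ to the left side of \eqref{eq:surplus} for this $j$. Since $\ell_hL_h\le2K^ht_0$, the rounds of step $i$ contribute at most
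\[
2t_0+\sum_{1\le h<i}4K^ht_0\le8K^{i-1}t_0 .
\]
The action with the most weight has weight at least $L_i/N$. It is thus $\pi$-optimal at $z_i$ for $\pi=8N\ell_i/K=\tau\lambda\ell_i/4\le\tau d$. If it is $b$, then $m(x)\ge-\tau d$, and \eqref{eq:concave} gives $x^*\le x+d$. Otherwise $m(x)\le\tau d$, and \eqref{eq:concave} gives $x^*\ge x-d$.
\end{proof}

\subsection{Measuring a facet}

\begin{lemma}\label{lem:measure}
Suppose that $b$ is live, $m_b(p')\ge\tau$, the conclusion of Lemma \ref{lem:generic} holds, and the search returns an interval. Let $j\ne b$ be a best response to $z^*=z(x^*)$, and put $w=u_j-u_b$. With one query and one further operation, each multiplying the elapsed time by at most $(\lambda\eps)^{-O(1)}$, the optimizer finds $j$ and a vector $\hat w$ with
\[
\|\hat w\|_\infty=1,\qquad\big\|\hat w-w/\|w\|_\infty\big\|_\infty\le\eta .
\]
\end{lemma}
\begin{proof}
Since $x^*\ge x_->0$, we have $m(x^*)=0$. So $j$ exists and is live, and $w(z^*)=0$.

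\emph{The segments.} Put $\omega=\lambda x_-\ge\lambda^2\beps/4$ and $\rho=\tau\omega/2$. As $m$ is $2$-Lipschitz, $x^*\le1-\tau/2$, and hence $x_++\omega\le x^*+2\omega\le1$. Let $y_0(\mu)$, for $\mu\in[0,1]$, run affinely from $z(x_++\omega)$ to $z(x_--\omega)$, and define
\[
y_i(\mu)=(1-\rho)y_0(\mu)+\rho e_i\qquad(i=1,\dots,M).
\]
From $w(z^*)=0$ and $w(p')\le-\tau$ we get $w(y_0(0))\le-\tau\omega$ and $w(y_0(1))\ge\tau\omega$. By the choice of $\rho$, the function $w$ changes sign on every segment $y_i$. We may therefore write
\[
w(y_i(\mu))=s_i(\mu-\mu_i),\qquad\mu_i\in[0,1],
\]
where $s_0\in[2\tau\omega,2]$ and $s_i=(1-\rho)s_0\ge\tau\omega$ for $i\ge1$. Comparing the definitions gives
\begin{equation}\label{eq:normal}
\mu_0-\mu_i=\frac{\rho}{(1-\rho)s_0}\,w_i\qquad(i=1,\dots,M).
\end{equation}
It thus suffices to estimate the roots $\mu_i$.

Let $\bar u=(u_b+u_j)/2$. By Lemma \ref{lem:generic}, each $k\notin\{b,j\}$ has $(u_k-\bar u)(z^*)\le-\nu x_-=-10\omega$. All the segments lie within $\ell_1$ distance $4\omega+2\rho\le5\omega$ of $z^*$, so on all of them
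\begin{equation}\label{eq:third}
u_k-\bar u\le-5\omega\qquad(k\notin\{b,j\}).
\end{equation}
In particular $j$ has margin at least $\tau\omega$ at $y_0(1)$, and a query there with precision $\tau\omega/2$ returns $j$.

\emph{The measurement.} Let $t_0$ be the time at which the query ends, and put
\[
\zeta=\eta\rho\gamma/8,\qquad L=t_0\big\lceil(16M/(\tau\omega\zeta))^2\big\rceil .
\]
For each $i=0,\dots,M$ in turn, make a run of $L$ rounds, starting from $\mu=0$. In round $t$ play $\alpha_t=y_i(\mu^t)$, observe $\sigma_t=\beta_t(j)-\beta_t(b)$, and let $\mu^{t+1}$ be the point of $[0,1]$ nearest to $\mu^t-\sigma_t/\sqrt L$. Let $\bar\mu_i$ be the average of $\mu^t$ over the run.

Summing the inequality $(\mu^{t+1}-\mu_i)^2\le(\mu^t-\mu_i)^2-2\sigma_t(\mu^t-\mu_i)/\sqrt L+1/L$ gives $\sum_t\sigma_t(\mu^t-\mu_i)\le\sqrt L$. Hence $\sum_t\sigma_tw(\alpha_t)\le2\sqrt L$ in each run. By \eqref{eq:third},
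\[
(u_{\beta_t}-\bar u)(\alpha_t)\le\sigma_tw(\alpha_t)/2 .
\]
So from $t_0$ to the end of any run, the learner earns at most $(M+1)\sqrt L$ more than $\bar u$ would. Now apply \eqref{eq:surplus} to $u_j=\bar u+w/2$ and to $u_b=\bar u-w/2$. At the end $t$ of every run,
\[
\Big|\sum_{t_0<s\le t}w(\alpha_s)\Big|\le4t_0+2(M+1)\sqrt L .
\]
Run $i$ contributes $s_iL(\bar\mu_i-\mu_i)$ to this sum. Subtracting consecutive partial sums yields
\[
|\bar\mu_i-\mu_i|\le\frac1{\tau\omega}\Big(\frac{8t_0}L+\frac{4(M+1)}{\sqrt L}\Big)\le\zeta .
\]

Let $f=(\mu_0-\mu_i)_{i\ge1}$ and $\hat f=(\bar\mu_0-\bar\mu_i)_{i\ge1}$. By \eqref{eq:normal}, $f$ is a positive multiple of $w$. Since $\|w\|_\infty\ge\gamma$, we have $\|f\|_\infty\ge\rho\gamma/2$. Thus $\hat w=\hat f/\|\hat f\|_\infty$ has error at most $2\|\hat f-f\|_\infty/\|f\|_\infty\le8\zeta/(\rho\gamma)=\eta$. The time bounds follow from $\omega\ge\lambda^2\beps/4$.
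\end{proof}

We call the triple $(b,j,\hat w)$ a \emph{record}. A matrix $u'\in[0,1]^{M\times N}$ is \emph{consistent} with it if $\|u'_j-u'_b-\kappa\hat w\|_\infty\le\eta$ for some $\kappa\in[0,1]$. The true matrix is consistent, with $\kappa=\|w\|_\infty$.

\subsection{The algorithm}

After the initial rounds, the optimizer proceeds as follows.
\begin{enumerate}
\item Draw $H$ uniform points and query each with precision $\tau$. For each action $b$ that is returned, keep one point $p_b$ at which it was returned.
\item For each such $b$ in turn, repeat the following until a search accepts.
\begin{enumerate}
\item Choose $u'\in[0,1]^{M\times N}$ and $q\in\Delta(\A)$ to maximize $u_A(q,b)$, subject to two conditions: $u'$ is consistent with all records so far, and under $u'$ the margin of $b$ is at least $2\tau$ at $p_b$ and at least $\theta$ at $q$.
\item Draw a fresh $p'$ from $p=p_b$ as in Lemma \ref{lem:generic}, and search the segment from $q$ to $p'$.
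\item If the search accepts, put $\hat\alpha_b=z(2\beps)$. Otherwise add a record using Lemma \ref{lem:measure}.
\end{enumerate}
\item Output the $\hat\alpha_b$ with the largest $u_A(\hat\alpha_b,b)$, and play it from then on.
\end{enumerate}
The optimizer gives up if a step is undefined or if more than $4N$ searches are called for.

\paragraph{The good event.}
With probability at least $1-\delta/3$, one of the $H$ points lies in the region of the Stackelberg action from the theorem. For live $b$ and any $j\ne b$ we have $\|u_b-u_j\|_\infty\ge\gamma$. By Lemma \ref{lem:anti}, except with probability $8HMN^2\tau/\gamma=\delta/3$, all these differences exceed $2\tau$ in absolute value at all $H$ points. In that case every point has a live best response with margin at least $2\tau$, and the query returns it. Finally, the conclusion of Lemma \ref{lem:generic} holds in all of the at most $4N$ searches, except with probability $\delta/3$. We assume all three events from now on.

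Since $\|p'-p_b\|_1\le\tau$, the margin of $b$ at $p'$ is at least $\tau$, both in the true game and under $u'$. So Lemmas \ref{lem:search} and \ref{lem:measure} apply, and the true matrix is consistent with every record.

\paragraph{The output.}
Let $\alpha_b$ maximize $u_A(\cdot,b)$ on $R_b$. The true matrix together with $(1-\beps)\alpha_b+\beps p_b$ is feasible in step 2(a), so $u_A(q,b)\ge u_A(\alpha_b,b)-\beps$. If the search accepts, then $x^*\le\beps$. By \eqref{eq:concave}, $b$ then has margin at least $\theta$ at $\hat\alpha_b$. Also $u_A(\hat\alpha_b,b)\ge u_A(q,b)-2\beps$. Provided the algorithm finishes, its output therefore has a unique best response, with margin at least $\theta$, and has value at least $\Stack-3\beps$.

\begin{lemma}\label{lem:count}
Fewer than $3n$ records are made.
\end{lemma}
\begin{proof}
View each record as an edge between two live actions. Call it a \emph{forest} record if it joins two components of the graph formed by the earlier records, and a \emph{cycle} record otherwise. There are at most $n-1$ forest records, and we use them to index distinct coordinates of $\R^n$. Suppose there are $2n$ cycle records $(b_i,j_i,\hat w_i)$, numbered in order. Let $u^i$ be the matrix chosen in step 2(a) just before record $i$, and let $z_i$ be the point $z^*$ of that search.

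Under $u^i$, the margin of $b_i$ is at least $\theta$ at both ends of the searched segment, hence also at $z_i$. On the other hand, $|\hat w_l(z_l)|\le\eta$ for every $l$, and $u^i$ is consistent with record $l$ when $l<i$. Thus
\begin{equation}\label{eq:triangular}
|(u^i_{j_i}-u^i_{b_i})(z_i)|\ge\theta,\qquad|(u^i_{j_l}-u^i_{b_l})(z_l)|\le2\eta\quad(l<i).
\end{equation}

The forest records preceding record $l$ contain a path from $b_l$ to $j_l$. Define $g_l\in[-1,1]^n$ by $g_l(e)=\pm\hat w_e(z_l)$ for $e$ on this path, with the sign given by the direction of traversal, and $g_l(e)=0$ otherwise. Let $\kappa_i\in[0,1]^n$ list the scalars witnessing the consistency of $u^i$ with the forest records preceding record $i$, with zeros elsewhere. For $l\le i$, summing along the path shows that $\langle g_l,\kappa_i\rangle$ is within $(n-1)\eta$ of $(u^i_{j_l}-u^i_{b_l})(z_l)$. So \eqref{eq:triangular} gives
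\[
|\langle g_i,\kappa_i\rangle|\ge\theta/2,\qquad|\langle g_l,\kappa_i\rangle|\le2n\eta\quad(l<i).
\]

Put $\Sigma_i=\eta^2I+\sum_{l<i}g_lg_l^\top$. Then $\kappa_i^\top\Sigma_i\kappa_i\le n\eta^2+8n^3\eta^2\le9n^3\eta^2$. By Cauchy--Schwarz, $g_i^\top\Sigma_i^{-1}g_i\ge\theta^2/(36n^3\eta^2)$. Since $\det\Sigma_{i+1}=(1+g_i^\top\Sigma_i^{-1}g_i)\det\Sigma_i$,
\[
\det\Sigma_{2n+1}\ge\eta^{2n}\Big(\frac{\theta^2}{36n^3\eta^2}\Big)^{2n}=\Big(\frac{10^4N^8}{1296\,n^6}\Big)^n>(3n)^n .
\]
But $\Sigma_{2n+1}$ has trace at most $3n^2$, so its determinant is at most $(3n)^n$. This is a contradiction.
\end{proof}

\paragraph{The number of rounds.}
Every search either accepts or produces a record, so there are fewer than $4n$ searches and the optimizer does not give up. Each query in step 1 multiplies the elapsed time by $O(N/\tau)=\exp(O(\Lambda))$. Each of the at most $12n$ operations in step 2 multiplies it by at most $\Gamma$. The output is therefore found by time
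\[
t_1\le\lceil(C\Gamma)^{1/(1-c)}\rceil\cdot\exp(O(H\Lambda))\cdot\Gamma^{12n}.
\]

Let $W$ be the total weight that the learner puts on actions other than the best response in rounds $t_1+1,\dots,T$. The regret bound gives $\theta W\le t_1+CT^c$. The optimizer's total reward is at least $T(\Stack-3\beps)-t_1-W$. We have $t_1+W\le\beps T$ once $T\ge4t_1/(\theta\beps)$ and $T^{1-c}\ge2C/(\theta\beps)$. Both conditions hold for all $T\ge T_0$, with $T_0$ of the stated size. \qed

\section{Proof of Theorem \ref{thm:lower}}\label{app:lower}

\subsection{The learner}\label{app:learner}

Let $D(t)=\sqrt{Nt}$.

\begin{lemma}\label{lem:rm}
For any payoff columns $u^0_b\in[0,1]^M$ on a set of at most $N$ actions, there is a deterministic algorithm on that set which guarantees, for all $b,j$ and all $0\le s\le t$,
\[
(u^0_j-u^0_b)\big(x_b(t)-x_b(s)\big)\le D(t).
\]
\end{lemma}
\begin{proof}
We use clipped regret matching \cite{HM,Tam}. Put $r_t(b,j)=\beta_t(b)(u^0_j-u^0_b)(\alpha_t)$. Let $Q_0=0$ and $Q_t=\max\{Q_{t-1}+r_t,0\}$ entrywise. Choose $\beta_t$ to be a stationary distribution of the continuous-time Markov chain with rates $Q_{t-1}(b,j)$. Stationarity gives $\langle Q_{t-1},r_t\rangle=0$, and $\|r_t\|_2^2\le N$. Hence $\|Q_t\|_2^2\le Nt$. Finally, $\sum_{s<t'\le t}r_{t'}(b,j)\le Q_t(b,j)$.
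\end{proof}

Fix reference payoffs $u^0$ and a threshold $S\ge1$, and call the algorithm of Lemma \ref{lem:rm} for $u^0$ the \emph{decoy}. Our learner follows the decoy until, after some round $t$, one of its true pair regrets exceeds $S\cdot D(t)$. We call this an \emph{alarm}. It then switches for good to a fresh copy of the algorithm run on its true payoffs. In every game its pair regrets are at most $S\cdot D(t)+1+D(t)$, so its swap regret is at most $N(S+2)\sqrt{Nt}$.

Fix the optimizer's randomness, and call the play against the decoy alone the \emph{decoy run}. It is the same for all games with a given $u_A$. In any game that raises no alarm along the decoy run by time $T$, the first $T$ rounds and the optimizer's output are those of the decoy run.

\subsection{The games}

Put $r=N-1$ and $\kappa=12\eps\le1/(8r^3)$. The learner's actions are $0,1,\dots,r$. Action $0$ has payoff $u_0(x)=x_3$. For $x\in\R^M_{\ge0}$ write
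\[
y(x)=x_1+x_2,\qquad d_i(x)=rx_1-i\,y(x).
\]
Given heights $h_0,\dots,h_r$, action $j\ge1$ has payoff
\[
u_j=h_{j-1}y+(h_j-h_{j-1})d_{j-1}=h_jy+(h_j-h_{j-1})d_j .
\]
When $y=1$, this is the line in the variable $x_1$ through $((j-1)/r,h_{j-1})$ and $(j/r,h_j)$. For $1\le j<r$,
\begin{equation}\label{eq:second}
u_{j+1}-u_j=(h_{j+1}-2h_j+h_{j-1})\,d_j .
\end{equation}

The reference payoffs $u^0$ use $h_i=(2+(i/r)^2)/4$, whose second differences all equal $1/(2r^2)$. The family has one game for each $k\in\{1,4,7,\dots\}$ with $k\le r-1$, so it has $\lfloor N/3\rfloor$ members. Its payoffs $u^k$ are obtained by adding $\kappa$ to $h_k$. All second differences then lie in $[1/(4r^2),1/r^2]$, and only two columns change:
\begin{equation}\label{eq:change}
u^k_k-u^0_k=\kappa d_{k-1},\qquad u^k_{k+1}-u^0_{k+1}=-\kappa d_{k+1}.
\end{equation}
Both changes are at most $\kappa ry$ in absolute value. For $j\ge1$ the first two entries of $u_j^0$ lie in $[1/4,3/4]$ and the others are zero, so all payoffs lie in $[0,1]$.

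Put $\phi_j(x)=x_3-u^0_j(x)$. In every game, the optimizer's payoffs are
\[
u_A(\alpha,0)=0,\qquad u_A(\alpha,j)=\tfrac12\big(\alpha_1+\alpha_2+\alpha_3+\phi_j(\alpha)\big)\quad(j\ge1).
\]
These also lie in $[0,1]$. The learner uses threshold $S=2r$.

\paragraph{Gap and volumes.}
By \eqref{eq:second}, when $y>0$, action $j\ge1$ is best among $1,\dots,r$ exactly when $\alpha_1/y\in[(j-1)/r,j/r]$. Its payoff is then between $y/2$ and $y$. At the midpoint of this interval, with $y=1$, its margin is at least $1/(8r^2)$. Action $0$ has margin $1$ at $e_3$.

For uniform $\alpha$, the normalized vector $(\alpha_1,\alpha_2,\alpha_3)$ is uniform on a triangle. So $\alpha_1/y$ is uniform on $[0,1]$ and independent of $\alpha_3/y$, with $\Pr[\alpha_3\le y/2]=5/9$ and $\Pr[\alpha_3\ge y]=1/4$. Every region thus has volume at least $\min\{5/(9r),1/4\}\ge1/(2N)$.

\paragraph{The decoy run fails.}
In game $k$, let $\alpha$ be proportional to $(k/r,\,1-k/r,\,h_k+\kappa,\,0,\dots,0)$, where $h_k$ is the reference height. Then $k$ is a best response and $\phi_k(\alpha)=\kappa y\ge\kappa/2$. Hence $\Stack\ge1/2+3\eps$.

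In the decoy run, Lemma \ref{lem:rm} gives $\phi_j(x_j(T))\le D(T)$. The total reward is therefore at most $T/2+ND(T)/2$, which is below $(1/2+2\eps)T$ when $T\ge N^3/\eps^2$.

Next suppose that $\alpha$ is $\eps$-Stackelberg in game $k$, with best response $j$. Then $j\ge1$ and $\phi_j(\alpha)>0$, so $u^k_j(\alpha)\ge\alpha_3>u^0_j(\alpha)$. This forces $j\in\{k,k+1\}$, $y>0$ and $\alpha_1/y\in[(k-1)/r,(k+1)/r]$. These intervals are disjoint across the family, so the output of the decoy run is $\eps$-Stackelberg in at most one game.

\subsection{Few games raise an alarm}

Consider game $k$ along the decoy run, and write $D=D(t)$. For $j\ge1$ and $x=x_j(t)$, Lemma \ref{lem:rm} and \eqref{eq:second} give
\[
d_j(x)\le2r^2D,\qquad d_{j-1}(x)\ge-2r^2D .
\]
(The first is trivial for $j=r$, and the second for $j=1$.) Since $d_i(x)$ is nonincreasing in $i$, summing \eqref{eq:second} for $u^k$ shows that the pair regret from $j$ to any $j'\ge1$ is at most $r\cdot r^{-2}\cdot2r^2D=2rD$. By \eqref{eq:change}, the pair regret from $j$ to $0$ is at most $D+2\kappa r^2D\le2rD$. The pair regret from $0$ to any $j\notin\{k,k+1\}$ is the same as under $u^0$, so it is at most $D$. Hence an alarm at time $t$ requires some $j\in\{k,k+1\}$ with
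\begin{equation}\label{eq:alarm}
\phi_j(x)<\kappa r\,y(x)-2rD(t),\qquad\text{where }x=x_0(t).
\end{equation}
By Lemma \ref{lem:rm}, $\phi_i(x)\ge-D(t)$ for all $i\ge1$. So \eqref{eq:alarm} implies $y(x)>1$.

Suppose another game raises an alarm at a time $t'\ge t$, through action $j'$, and put $x'=x_0(t')$. Then $|j-j'|\ge2$. If $j'>j$, then \eqref{eq:second} gives
\[
\phi_j+\phi_{j'}-\phi_{j+1}-\phi_{j'-1}=\frac{d_j-d_{j'-1}}{2r^2}\ge\frac y{2r^2},
\]
and the case $j'<j$ is symmetric. In both cases $\phi_j(x)+\phi_{j'}(x)\ge y(x)/(2r^2)-2D(t)$. Together with \eqref{eq:alarm} and $\kappa r\le1/(4r^2)$, this yields $\phi_{j'}(x)\ge y(x)/(4r^2)$. Lemma \ref{lem:rm} also gives $\phi_{j'}(x'-x)\ge-D(t')$. Applying \eqref{eq:alarm} at time $t'$,
\[
\frac{y(x)}{4r^2}-D(t')\le\phi_{j'}(x')<\kappa r\,y(x')-2rD(t').
\]
Thus $y(x')>y(x)/(4\kappa r^3)\ge y(x)/(48\eps N^3)$.

Put $m=\lfloor N/12\rfloor$. If $m+1$ games raised alarms by time $T$, we would have $T\ge y(x_0(T))>(48\eps N^3)^{-m}$, contrary to assumption. So for each value of its randomness, the optimizer succeeds in at most $m+1\le2m$ of the $\lfloor N/3\rfloor\ge4m$ games, under either criterion. Averaging over the randomness completes the proof. \qed

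\section{Proof of Theorem \ref{thm:volume}}\label{app:volume}

Let $M=2d$, and index the optimizer's actions by $(i,\pm)$ for $i\in[d]$. Choose a set of at least $e^{d/8}$ strings $\sigma\in\{+,-\}^d$ with pairwise Hamming distance at least $d/4$. The greedy choice works, because by Hoeffding's inequality each string excludes at most an $e^{-d/8}$ fraction of all strings. In game $\sigma$ the learner has actions $1,\dots,d$ and $\star$, with
\[
u_i(x)=x_{i,+}+x_{i,-},\qquad u_\star(x)=\frac{21}{20d}\sum_ix_{i,\sigma_i}.
\]
The optimizer receives $1$ when $\star$ is played and $0$ otherwise.

\paragraph{Gap and volumes.}
Action $\star$ has margin $1/(20d)$ at the uniform distribution on $\{(i,\sigma_i)\}_i$, so $\Stack=1$. Action $i$ has margin $1$ at the pure action $(i,-\sigma_i)$. Its region contains all $\alpha$ with $\alpha_{i,-\sigma_i}\ge1/2$, a set of volume $2^{1-M}$.

For the region of $\star$, generate a uniform $\alpha$ by normalizing independent standard exponential variables $E_{i,\pm}$. Then $\star$ is a best response whenever $E_{i,\sigma_i}\in[1,41/40]$ and $E_{i,-\sigma_i}\in[0,1/40]$ for all $i$. Each of these $M$ events has probability at least $1/120$.

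\paragraph{The hidden regions are far apart.}
Let $Z_\sigma$ be the cone of nonzero $x\ge0$ with $u_\star(x)\ge u_i(x)$ for all $i$ in game $\sigma$. Write $|x|=\|x\|_1$. If $x\in Z_\sigma$, then each $u_i(x)$ is at most $21|x|/(20d)$. Summing the defining inequalities shows that the coordinates $(i,-\sigma_i)$ carry mass at most $|x|/21$.

Let $\sigma'\ne\sigma$ be another string of the family. The indices where the two agree carry mass at most $63|x|/80$. So the coordinates $(i,\sigma_i)$ with $\sigma_i\ne\sigma'_i$ carry mass at least $(17/80-1/21)|x|>2|x|/21$. Any $x'\in Z_{\sigma'}$ has mass at most $|x'|/21$ on those coordinates. Hence
\begin{equation}\label{eq:double}
x\in Z_\sigma,\quad x'\in Z_{\sigma'},\quad x'\ge x\qquad\Longrightarrow\qquad|x'|>2|x| .
\end{equation}
In particular, the cones are disjoint.

\paragraph{Few games raise an alarm.}
Use the learner of Appendix \ref{app:learner} with $S=1$ and with the decoy on actions $1,\dots,d$. The decoy run gives the optimizer reward $0$ in every round. Its output is $\frac12$-Stackelberg in at most one game, since it lies in at most one cone.

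An alarm in game $\sigma$ at time $t$ requires $(u_\star-u_i)(x_i(t))>D(t)$ for some $i$. This implies $|x_i(t)|\ge1$. It also implies $x_i(t)\in Z_\sigma$, because $(u_j-u_i)(x_i(t))\le D(t)$ for all $j\in[d]$. The vector $x_i(t)$ is coordinatewise nondecreasing in $t$, so by \eqref{eq:double} each $i$ accounts for alarms in at most $1+\log_2T$ games. The optimizer can therefore earn positive reward or output a $\frac12$-Stackelberg strategy in at most $d(1+\log_2T)+1$ games. Since $\ln T\le v^{-1/100}\le e^{d/10}$, this is at most $e^{d/8}/2$ for large $d$. \qed

\end{document}
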